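# Concurrent Kleene Algebra Is the Algebra of Release/Acquire: Tests, Boxes, and Completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Concurrent Kleene Algebra (CKA) is complete for pomset languages, but it is incomplete for the interleaving semantics of shared memory, and it collapses when combined with Kleene algebra with tests (KAT). We prove that the laws of CKA are exactly those that hold for all programs, in all contexts, under the release/acquire semantics of C/C++. When tests inspect thread-local registers and parallel threads own disjoint registers, the union of the axioms of CKA and KAT is sound and complete for this semantics. The boxes of Brunet and Pym correspond to causally consistent transactions. With two further axioms, completeness extends to them, provided that the left-hand program has no box inside a parallel composition inside a box. This proviso cannot be dropped. The theorem holds for a whole class of causal memory models, and their common theory is decidable. If read-modify-write instructions are removed, the box-free theory of release/acquire gains exactly one axiom, $e\le e\parallel e$.

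**Keywords.** Concurrent Kleene Algebra, Kleene algebra with tests, Pomsets, Atomicity, Weak memory, Completeness.

## 1 Introduction

Kleene algebra with tests is complete for relational models [16]: an equation between while-programs over uninterpreted actions is provable exactly when it holds whatever those actions do. Concurrent Kleene Algebra [11] adds to Kleene algebra a parallel composition, governed by the exchange law
$$(e\parallel f);(g\parallel h)\le (e;g)\parallel(f;h).$$
Its axioms are complete for languages of pomsets [14, 18]. However, a pomset only records the order in which actions are issued. The analogue of relational completeness would be a semantics of shared memory whose valid laws are exactly the provable ones. To our knowledge, no such semantics has been identified.

There are three obstacles. First, the obvious candidate, interleaving, satisfies laws that CKA cannot prove. Its theory is decidable [20], but has no finite equational basis even without iteration [7].

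Second, programs need conditionals and loops, and the combination of KAT and CKA [12] collapses. As Kappé et al. observed [13], it proves
$$p;e;\neg p\;\le\; e\parallel(p;\neg p)\;=\;0,$$
so that no program can change the outcome of a test. The algebras of observations designed in response [13, 22] give up some of the KAT axioms, and their completeness theorems again concern pomset models.

Third, programs need atomic blocks. Brunet and Pym [4] introduced boxes for this purpose. They axiomatized pomsets with boxes, without iteration and without a memory on which programs act.

In this paper, we show that the missing semantics is weak memory. We keep the axioms of KAT and CKA, and only require parallel threads to use disjoint *registers*. Threads remain free to interfere through shared *memory*. Our main result, Theorem 22, says that an inequality $e\le f$ is provable if and only if replacing $f$ by $e$ never adds an outcome under release/acquire (RA), for any meaning of the actions and in any context. It covers loops, tests, and boxes, with one restriction on the nesting of boxes in $e$.

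**Example 1 (Running example: store buffering).** Consider the inequality
$$(a;b)\parallel(c;d)\;\le\;\big((a;(b\parallel d))\parallel c\big)+\big((c;(b\parallel d))\parallel a\big).\tag{1}$$
It holds under interleaving, because whichever of $a$ and $c$ finishes first precedes both $b$ and $d$. It is not provable in CKA.

Now let $a$ and $c$ set two flags $x$ and $y$, let $b$ check that $y$ is unset, and let $d$ check that $x$ is unset. Under RA the left-hand side can succeed, since each thread may miss the other's write. Each summand on the right checks a flag after setting it, and so fails. Thus RA refutes (1). We will see that it refutes every inequality that CKA cannot prove.

Several ingredients come from earlier work. That distributed observers can distinguish pomsets which interleaving identifies is an idea of Plotkin and Pratt [21]. Sequentialization is known to be sound for RA [17], and Dvir, Kammar, and Lahav [6] validate structural laws of this kind denotationally. Our concern is the converse, that there are no other laws. The disjointness condition on registers goes back to Hoare [10], and our treatment of transactions follows the atomic visibility of Cerone, Bernardi, and Gotsman [5]. We use the pomset completeness of CKA [14, 18] as a black box.

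In Section 2, we present the calculus and prove it complete for pomsets with boxes and guards. In Section 3, we show that a causal memory can observe these pomsets, and we deduce the main theorem. In Section 4, we examine what changes under sequential consistency, under deeper nesting of boxes, and without read-modify-write instructions. Section 5 lists open questions.

## 2 Algebra of Programs with Tests and Boxes

### 2.1 Pomsets with boxes

**Definition 2 (Pomsets [4]).** A *poset with boxes* consists of a finite set of events, a strict partial order $<$, a labelling, and a collection of non-empty sets of events called *boxes*. We work up to isomorphism. The empty poset is $\varepsilon$. The composition $P\oplus Q$ is disjoint union, and $P\otimes Q$ in addition orders $P$ before $Q$. The poset $[P]$ adds to $P$ a box containing all its events, with $[\varepsilon]=\varepsilon$. In this paper, a *pomset* is a poset built from $\varepsilon$ and single events by these three operations.

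A set $S$ is a *module* of an order if each event outside $S$ is below all of $S$, above all of $S$, or incomparable with all of $S$. The boxes of a pomset are modules, and any two of them are nested or disjoint [4]. A pomset is *flat* if its boxes are pairwise disjoint.

The orders of pomsets are exactly the N-free ones [9], so they are closed under restriction. A box-free pomset is *connected* if it is non-empty and is not a parallel composition of two non-empty pomsets.

**Definition 3 (Subsumption).** A *segment* of a box $B$ is a non-empty set $S\subseteq B$ such that each event of $B\setminus S$ is below all of $S$ or above all of $S$. We write $P\sqsubseteq Q$ if the events of $P$ and $Q$ can be identified, preserving labels, so that

1. the order of $Q$ is contained in that of $P$, and
2. every box of $Q$ is a segment, in $P$, of some box of $P$.

For sets of pomsets, $X\sqsubseteq Y$ means that every $P\in X$ has some $Q\in Y$ with $P\sqsubseteq Q$.

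Without boxes, this is Gischer's order. Brunet and Pym require each box of $Q$ to be a box of $P$. We allow segments because a transaction can implement a sequence of smaller transactions.

**Lemma 4.** *The relation $\sqsubseteq$ is a preorder, and $\otimes$, $\oplus$, and $[-]$ are monotone.*

*Proof.* Suppose that $P\sqsubseteq Q\sqsubseteq R$. A box $S$ of $R$ is a segment in $Q$ of a box $S'$, which is a segment in $P$ of a box $B$. Each event of $S'\setminus S$ is below or above all of $S$ in $Q$, hence in $P$. Each event of $B\setminus S'$ is below or above all of $S'$. So $S$ is a segment of $B$. Reflexivity and monotonicity hold because a box is a segment of itself. ∎

**Lemma 5.** *Let $P=P_1\otimes\dots\otimes P_n$ be box-free, where each $P_i$ is a single event or a parallel composition of at least two connected components. A non-empty module of $P$ is a union of consecutive factors, or a union of components of one factor, or lies within one component.*

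*Proof.* Suppose that the module $S$ meets $P_i$ and $P_j$, with $i<j$. It contains every factor between them. Any event of $P_j\setminus S$ is above $S\cap P_i$, hence above $S\cap P_j$. Since $P_j$ has no proper sequential decomposition, $P_j\subseteq S$. Symmetrically, $P_i\subseteq S$.

Suppose instead that $S$ lies in one factor and meets two of its components, $U$ and $V$. Any event of $U\setminus S$ is incomparable with $S\cap V$, hence with $S\cap U$. Since $U$ is connected, $U\subseteq S$. ∎

### 2.2 Terms and axioms

We fix finite sets of registers, actions, and primitive tests. Each action $a$ has a *footprint* $\mathrm{fp}(a)$, which is a set of registers. The footprint of a primitive test $t$ is a single register. Tests and *terms* are given by
$$p,q::=0\mid 1\mid t\mid p+q\mid p;q\mid\neg p,\qquad e,f::=p\mid a\mid e+f\mid e;f\mid e^*\mid[e]\mid e\parallel f .$$
The footprint of a term is the union of the footprints of its symbols. **We form $e\parallel f$ only when $\mathrm{fp}(e)\cap\mathrm{fp}(f)=\emptyset$.** Footprints do not mention shared memory. If all footprints are empty, parallel composition is unrestricted.

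As usual, $e\le f$ abbreviates $e+f=f$. The axioms are as follows.

| | Axioms |
|---|---|
| (A) | Kleene algebra for $(+,\,;\,,{}^*,0,1)$, with both induction rules [15] |
| (B) | Boolean algebra for tests |
| (C) | $\parallel$ is associative and commutative, has unit $1$ and annihilator $0$, and distributes over $+$ |
| (X) | $(e\parallel f);(g\parallel h)\le(e;g)\parallel(f;h)$ |
| (D) | $[0]=0,\quad[1]=1,\quad[e+f]=[e]+[f],\quad[[e]]=[e],\quad[e]\le e$ |
| (E) | $[e;f]=[\,[e];[f]\,],\quad[e^*]=[\,[e]^*\,]$ |

We write $\vdash$ for equational derivability from these axioms, where everything in a derivation must be a term. Groups (A) and (B) form KAT. Groups (A), (C), and (X) form CKA. Group (D) is due to Brunet and Pym, and (E) consists of our two further axioms.

A *box algebra* is an algebra, with $\parallel$ everywhere defined, that satisfies (A), (C), (X), (D), and (E).

**Lemma 6.** *For every regular expression $r(z_1,\dots,z_n)$, the equation $[r(z_1,\dots,z_n)]=[r([z_1],\dots,[z_n])]$ holds in every box algebra. Its instances by terms are derivable.*

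*Proof.* By induction on $r$, using (D) for variables and sums, and (E) for products and stars. ∎

A term is *shallow* if no box occurs inside a parallel composition that is itself inside a box. In a shallow term, the body of a box is a regular combination of box-free terms and boxes. By Lemma 6 and $[[e]]=[e]$, these inner boxes may be replaced by their bodies. Hence **every shallow term is provably equal to a term without nested boxes**.

**Lemma 7.** *The following are derivable.*

1. *$(p;f)\parallel g=p;(f\parallel g)$ and $(f;p)\parallel g=(f\parallel g);p$, if $\mathrm{fp}(g)$ is disjoint from $\mathrm{fp}(p;f)$.*
2. *$p;g=g;p$, if $\mathrm{fp}(g)$ is disjoint from $\mathrm{fp}(p)$.*
3. *$[p;e]=p;[e]$ and $[e;p]=[e];p$.*

*Proof.* In (1) and (3), the second equation is symmetric to the first.

For (1), exchange gives $p;(f\parallel g)\le(p;f)\parallel g$. It also gives $\neg p;((p;f)\parallel g)\le(\neg p;p;f)\parallel g=0$. Therefore $(p;f)\parallel g=p;((p;f)\parallel g)\le p;(f\parallel g)$. Taking $f=1$ yields (2).

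For (3), we have $[p;e]=[[p];[e]]\le p;[e]$. Conversely, $[e]=[p;e]+[\neg p;e]$ and $p;[\neg p;e]\le p;\neg p;e=0$. So $p;[e]\le[p;e]$. ∎

With disjoint footprints, the argument that caused the collapse thus proves a frame rule: a program preserves the tests on registers that it does not own.

### 2.3 Interpretations

An *interpretation* $I$ gives each register $r$ a non-empty set of values, and each primitive test a predicate on the values of its register. It gives each action $a$ a set $I(a)$ of triples $(\sigma,P,\sigma')$, where $\sigma$ and $\sigma'$ are valuations of $\mathrm{fp}(a)$ and $P$ is a pomset over some alphabet.

A *store* is a valuation of all registers. Each term denotes a set of *runs* $(s,P,s')$, where $s$ and $s'$ are stores:
$$\begin{aligned}
I\llbracket p\rrbracket&=\{(s,\varepsilon,s): s\text{ satisfies }p\},\\
I\llbracket a\rrbracket&=\{(s,P,s'):(s|_{\mathrm{fp}(a)},P,s'|_{\mathrm{fp}(a)})\in I(a),\ s=s'\text{ outside }\mathrm{fp}(a)\},\\
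I\llbracket e;f\rrbracket&=\{(s,P\otimes Q,s''):(s,P,s')\in I\llbracket e\rrbracket,\ (s',Q,s'')\in I\llbracket f\rrbracket\},\\
I\llbracket e\parallel f\rrbracket&=\{(s,P\oplus Q,s''):(s,P,s')\in I\llbracket e\rrbracket,\ (s',Q,s'')\in I\llbracket f\rrbracket\},\\
I\llbracket\,[e]\,\rrbracket&=\{(s,[P],s'):(s,P,s')\in I\llbracket e\rrbracket\}.
\end{aligned}$$
Sum is union, and star is the union of all sequential powers.

By induction, the runs of $e$ neither change nor depend on registers outside $\mathrm{fp}(e)$. So consecutive runs of terms with disjoint footprints can be swapped. In particular, the clause for $\parallel$ simply lets each side act on its own registers.

We compare runs by setting $(s,P,s')\sqsubseteq(s,Q,s')$ when $P\sqsubseteq Q$, and lift this to sets as before.

**Lemma 8 (Soundness).** *If $\vdash e\le f$, then $I\llbracket e\rrbracket\sqsubseteq I\llbracket f\rrbracket$ for every $I$.*

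*Proof.* By Lemma 4, all operations on sets of runs are monotone. They also preserve unions, which justifies the induction rules. Commutativity of $\parallel$ follows by swapping runs. For (X), we swap the runs of $f$ and $g$, and note that the left side has more order. The axioms (E) hold because each non-empty $P_i$ is a segment of the outer box of $[P_1\otimes\dots\otimes P_n]$. The remaining axioms are immediate. ∎

One interpretation will be universal. For a set $F$ of registers, an *atom over $F$* is a truth assignment to the primitive tests on registers in $F$. We identify it with the corresponding conjunction of literals. A *guarded letter* is a triple $(\gamma,a,\delta)$, where $\gamma$ and $\delta$ are atoms over $\mathrm{fp}(a)$.

In the *guarded interpretation* $G$, the values of $r$ are the atoms over $\{r\}$, and tests have their evident meaning. The set $G(a)$ consists of the triples $(\gamma,P,\delta)$ in which $P$ is a single event labelled $(\gamma,a,\delta)$.

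### 2.4 Completeness without tests

An *expression* is built from letters using $0,1,+,;,{}^*,\parallel$, and $[-]$, with no restriction on $\parallel$. Its language $\llbracket g\rrbracket$ is defined by applying the pomset operations pointwise. We rely on the following known results.

**Theorem 9.** *Let $g$ and $h$ be box-free expressions.*

1. *If $\llbracket g\rrbracket\sqsubseteq\llbracket h\rrbracket$, then $g\le h$ holds in every CKA [14, 18].*
2. *Some box-free expression $g{\downarrow}$ denotes the set of all box-free pomsets $P$ such that $P\sqsubseteq Q$ for some $Q\in\llbracket g\rrbracket$ [14, 18].*
3. *Some box-free expression denotes $\llbracket g\rrbracket\setminus\llbracket h\rrbracket$ [18, 19].*

By (1), expressions with the same language are equal in every CKA, and so are $g$ and $g{\downarrow}$.

We define *normal* box-free expressions inductively, as regular expressions over *blocks*. A block is a letter or a *fork* $g_1\parallel\dots\parallel g_k$, where $k\ge2$ and each $g_i$ is a normal expression denoting only connected pomsets.

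**Lemma 10.** *Every box-free expression has the same language as a normal one.*

*Proof.* It suffices to treat the parallel composition of two normal expressions. Each operand defines a regular language of words of blocks. Separate this language into the empty word, the words consisting of one fork, and the remaining words. The remaining words form a regular language and denote only connected pomsets.

Each operand is thus a finite sum whose summands are $1$, forks, or normal expressions with connected languages. After distributing $\parallel$ over these sums, every product is one of those summands or a fork. ∎

An expression is *flat* if the body $h$ of each of its boxes is box-free and $\varepsilon\notin\llbracket h\rrbracket$. An expression without nested boxes can be made flat, preserving its language and its value in box algebras. Indeed, by Theorem 9 and (D), we may split off $\varepsilon$ from each body.

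We may read a flat expression $g$ as a box-free expression over an alphabet $X$ consisting of its letters and its boxes. We write $\llbracket g\rrbracket_X$ for this language. Then $\llbracket g\rrbracket$ is obtained by replacing each event labelled $[h]$ with some $[U]$, where $U\in\llbracket h\rrbracket$.

**Lemma 11.** *If $e$ and $f$ are flat and $\llbracket e\rrbracket\subseteq\llbracket f\rrbracket$, then $e\le f$ in every box algebra.*

*Proof.* By Theorem 9, there are box-free expressions $k_1,\dots,k_n$, with non-empty and pairwise disjoint languages, such that every box body in $e$ or $f$ is a sum of some of them. Since boxes distribute over sums, we may assume that the only boxes are the $[k_i]$.

Every pomset over $X$ now has an instance, and can be recovered from any of its instances by collapsing boxes. Hence $\llbracket e\rrbracket_X\subseteq\llbracket f\rrbracket_X$, and Theorem 9(1) applies. ∎

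**Lemma 12 (Adding boxes).** *For every flat expression $g$, there is a flat expression $g^\Box$ such that:*

- *$g^\Box\le g$ holds in every box algebra;*
- *if $Q\in\llbracket g\rrbracket$, and $P$ is a flat pomset with the same events, labels, and order as $Q$, such that every box of $Q$ is a segment of a box of $P$, then $P\in\llbracket g^\Box\rrbracket$.*

*Proof.* We may assume that $g$ is normal over $X$, and argue by induction on the nesting of forks. Let $h^0$ denote $h$ with every box replaced by $0$. For each block $b$, we define two expressions $b^\circ$ and $b^\Box$.

- If $b$ is an ordinary letter, then $b^\circ=b^\Box=b$.
- If $b=[h]$, then $b^\circ=h$ and $b^\Box=b$.
- If $b=g_1\parallel\dots\parallel g_k$, then $b^\circ=b^0$. The expression $b^\Box$ is the sum, over all families of disjoint sets $J_1,\dots,J_m\subseteq\{1,\dots,k\}$ of size at least two, of the parallel composition of the boxes $[\,\parallel_{i\in J_j}g_i^0\,]$ and of the $g_i^\Box$ with $i$ in no $J_j$.

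In every case, $[b^\circ]\le[b]$ and $b^\Box\le b$.

By Kleene's theorem, we may write $g=\mathbf u A^*\mathbf v$, where $\mathbf u$ and $\mathbf v$ are 0–1 vectors and the entries of the matrix $A$ are sums of blocks. Obtain $A^\circ$ and $A^\Box$ by transforming each block, and set
$$C_{ij}=\big[(A^\circ (A^\circ)^*)_{ij}\big],\qquad g^\Box=\mathbf u\,(A^\Box+C)^*\,\mathbf v .$$
By Lemma 6, $C_{ij}\le[(AA^*)_{ij}]\le(AA^*)_{ij}$. Hence $g^\Box\le g$.

Now let $P$ and $Q$ be as in the statement. Then $Q$ is an instance of a pomset $Q_1\otimes\dots\otimes Q_n$ over $X$, whose factors come from the blocks along an accepting path of $A$. Each box of $Q$ lies in one box of $P$. So each box $B$ of $P$ determines a module of this pomset over $X$, and we apply Lemma 5.

- Suppose that $B$ is a union of consecutive factors. A fork factor in $B$ contains no box of $Q$, as such a box would not be a segment of $B$. So an entry of $C$ produces $B$, between the same states of $A$.
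- Suppose that $B$ is a union of at least two components of a fork factor, but not the whole factor. For the same reason it contains no box of $Q$. It is produced by a set $J_j$ in $b^\Box$.
- Otherwise, $B$ lies in one component of a fork factor. Every box of $P$ that meets this component then lies in it, and the induction hypothesis applies to the corresponding $g_i$.

The boxes of $P$ are disjoint, so these choices combine to give $P\in\llbracket g^\Box\rrbracket$. ∎

**Proposition 13.** *Let $e$ be an expression without nested boxes, and let $f$ be any expression. If $\llbracket e\rrbracket\sqsubseteq\llbracket f\rrbracket$, then $e\le f$ in every box algebra.*

*Proof.* We construct a flat expression $f^\sharp\le f$ whose language contains every flat pomset $P$ such that $P\sqsubseteq Q$ for some $Q\in\llbracket f\rrbracket$. Lemma 11 then gives $e\le f^\sharp\le f$. The construction is by induction on the nesting depth of boxes in $f$.

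Let $[g]$ be an outermost box of $f$, and read $g^\sharp$ over its alphabet $X$. Let $h_g$ be the sum of the bodies $h$ such that the single event $[h]$ belongs to $\llbracket g^\sharp\rrbracket_X$. Then $\llbracket h_g\rrbracket$ contains every non-empty box-free $U$ with $[U]\in\llbracket g^\sharp\rrbracket$. Moreover, $[h_g]\le g^\sharp\le g$, so $[h_g]\le[g]$.

Replace $[g]$ by $[h_g]$ if $\varepsilon\notin\llbracket g\rrbracket$, and by $[h_g]+1$ otherwise. In the latter case, $1\le g^\sharp\le g$ and so $1\le[g]$. Doing this for all outermost boxes gives a flat expression $f_1\le f$. Take its closure $f_1{\downarrow}$, with boxes read as letters, and put $f^\sharp=(f_1{\downarrow})^\Box$.

Suppose that $P$ is flat and $P\sqsubseteq Q\in\llbracket f\rrbracket$. Let $S_1,\dots,S_m$ be the outermost boxes of $Q$, where $S_i$ arises as $[Q_i]$ with $Q_i\in\llbracket g_i\rrbracket$. Each $S_i$ is a segment of a box of $P$, and hence a module of $P$.

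Let $U_i$ be the box-free restriction of $P$ to $S_i$. Every box of $Q_i$ is a segment of $S_i$ in $P$, so $[U_i]\sqsubseteq Q_i$. By induction, $U_i\in\llbracket h_{g_i}\rrbracket$.

Let $P'$ have the order of $P$ and the boxes $S_1,\dots,S_m$. In both $P'$ and $Q$, collapse each $S_i$ to one event labelled $[h_{g_i}]$. The first result is a pomset, since its order is a restriction of that of $P$. It is subsumed by the second, which belongs to $f_1$ with boxes read as letters. Therefore $P'\in\llbracket f_1{\downarrow}\rrbracket$, and Lemma 12 gives $P\in\llbracket f^\sharp\rrbracket$. ∎

### 2.5 Completeness with tests

For an expression $g$ over guarded letters, let $\widehat g$ be obtained by replacing each $(\gamma,a,\delta)$ with $\gamma;a;\delta$. A proof valid for box algebras may use parallel compositions that our syntax forbids. The next lemma shows that this is harmless.

**Lemma 14.** *If $\widehat g$ and $\widehat h$ are terms and $g\le h$ holds in every box algebra, then $\vdash\widehat g\le\widehat h$.*

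*Proof.* We build a box algebra $\mathcal A$. Its elements are $\bot$, $\top$, and the pairs $(\xi,F)$, where $F$ is a set of registers and $\xi$ is the provable-equality class of a term with footprint contained in $F$.

On pairs, each operation acts on the classes and takes the union of the register sets. The exception is that $(\xi,F)\parallel(\xi',F')=\top$ when $F\cap F'\neq\emptyset$. The unit is $(1,\emptyset)$. The zero is $\bot$: it is neutral for $+$, absorbs $;$ and $\parallel$, and satisfies $[\bot]=\bot$ and $\bot^*=(1,\emptyset)$. In all remaining cases, an operation with argument $\top$ returns $\top$. Thus $\bot$ is least, $\top$ is greatest, and pairs are ordered componentwise.

The equational axioms are immediate when some argument is $\bot$ or $\top$. So suppose that all arguments are pairs. In the associativity, commutativity, and distributivity laws for $\parallel$, one side is $\top$ exactly when the other is. In (X), the left side is $\top$ only if the right side is. When neither side is $\top$, the axiom holds by its instance on representative terms.

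For left induction, assume that $z;z'\le z'$. The conclusion $z^*;z'\le z'$ is immediate if $z=\bot$ or $z'\in\{\bot,\top\}$. Otherwise, both are pairs and the register set of $z$ is contained in that of $z'$. The rule for terms then applies. Right induction is symmetric.

Evaluate the letter $(\gamma,a,\delta)$ as $(\gamma;a;\delta,\ \mathrm{fp}(a))$. By induction, whenever $\widehat g$ is a term, either $g$ evaluates to $\bot$ and $\vdash\widehat g=0$, or it evaluates to $(\widehat g,F)$ with $F\subseteq\mathrm{fp}(\widehat g)$. The lemma follows from $g\le h$ in $\mathcal A$. ∎

We now move tests into the letters, using matrices indexed by atoms. Given a term $e$, a set $F\supseteq\mathrm{fp}(e)$, and atoms $\alpha,\beta$ over $F$, we define an expression $e^F_{\alpha\beta}$.

- $p^F_{\alpha\beta}$ is $1$ if $\alpha=\beta$ and $\alpha$ satisfies $p$. It is $0$ otherwise.
- $a^F_{\alpha\beta}$ is the letter $(\alpha|_{\mathrm{fp}(a)},a,\beta|_{\mathrm{fp}(a)})$ if $\alpha$ and $\beta$ agree outside $\mathrm{fp}(a)$. It is $0$ otherwise.
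- Sum, sequential composition, and star are the matrix operations. Boxing acts entrywise.
- $(e\parallel f)^F_{\alpha\beta}=e^{F_1}_{\alpha_1\beta_1}\parallel f^{F_2}_{\alpha_2\beta_2}$, where $F_1=\mathrm{fp}(e)$, $F_2=F\setminus F_1$, and the subscripts $1,2$ denote restrictions to these sets.

By induction, $\widehat{e^F_{\alpha\beta}}$ is a term with footprint contained in $\mathrm{fp}(e)$. Also, $\llbracket e^F_{\alpha\beta}\rrbracket$ is the set of pomsets of the runs in $G\llbracket e\rrbracket$ that lead from $\alpha$ to $\beta$ on $F$. If $e$ has no nested boxes, neither has $e^F_{\alpha\beta}$. We omit $F$ when it is clear.

**Lemma 15.** *We have $\vdash\alpha;e;\beta\le\widehat{e_{\alpha\beta}}$ and $\vdash\alpha;\widehat{e_{\alpha\beta}}\le e;\beta$.*

*Proof.* We use induction on $e$. Tests and sums are immediate. For an action, Lemma 7(2) lets us move the part of $\alpha$ outside $\mathrm{fp}(a)$ past $a$. Boxes follow from Lemma 7(3).

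For a product, the first inequality follows from $\alpha;e;f;\beta=\sum_\gamma(\alpha;e;\gamma);(\gamma;f;\beta)$. The second follows from
$$\alpha;\widehat{e_{\alpha\gamma}};\widehat{f_{\gamma\beta}}\le e;\gamma;\widehat{f_{\gamma\beta}}\le e;f;\beta .$$

For a parallel composition, Lemma 7(1) gives
$$\alpha;(e\parallel f);\beta=(\alpha_1;e;\beta_1)\parallel(\alpha_2;f;\beta_2),$$
which yields the first inequality. It also gives the second:
$$\alpha;\big(\widehat{e_{\alpha_1\beta_1}}\parallel\widehat{f_{\alpha_2\beta_2}}\big)=(\alpha_1;\widehat{e_{\alpha_1\beta_1}})\parallel(\alpha_2;\widehat{f_{\alpha_2\beta_2}})\le(e;\beta_1)\parallel(f;\beta_2)=(e\parallel f);\beta .$$

For $e^*$, let $E$ be the matrix $(\widehat{e_{\alpha\beta}})$. Terms modulo $\vdash$ form a Kleene algebra, and hence so do matrices over them [15]. Put $z=\sum_\gamma\gamma;(E^*)_{\gamma\beta}$. Then $\beta\le z$, and
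$$e;z=\sum_{\delta,\gamma}\delta;(\delta;e;\gamma);(E^*)_{\gamma\beta}\le\sum_\delta\delta;(EE^*)_{\delta\beta}\le z .$$
So $e^*;\beta\le z$, whence $\alpha;e^*;\beta\le\alpha;z\le(E^*)_{\alpha\beta}$.

Finally, let $y$ be the row vector with $y_\beta=e^*;\beta$. The induction hypothesis gives $yE\le y$, so $yE^*\le y$. Therefore $\alpha;(E^*)_{\alpha\beta}\le y_\alpha;(E^*)_{\alpha\beta}\le e^*;\beta$. ∎

**Theorem 16.** *Let $e$ be shallow. If $G\llbracket e\rrbracket\sqsubseteq G\llbracket f\rrbracket$, then $\vdash e\le f$.*

*Proof.* By Lemma 8, we may assume that $e$ has no nested boxes. Let $F$ be the set of all registers. The hypothesis says that $\llbracket e_{\alpha\beta}\rrbracket\sqsubseteq\llbracket f_{\alpha\beta}\rrbracket$ for all $\alpha,\beta$. Proposition 13 and Lemmas 14 and 15 give
$$\alpha;e;\beta\;\le\;\alpha;\widehat{e_{\alpha\beta}}\;\le\;\alpha;\widehat{f_{\alpha\beta}}\;\le\;f;\beta\;\le\; f .$$
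We conclude by summing over $\alpha$ and $\beta$. ∎

## 3 Causal Memory

### 3.1 Memory models

An *access* to a shared location $x$ is a read $\mathsf R(x,m)$ returning $m$, a write $\mathsf W(x,m)$, or an atomic update $\mathsf U(x,m,n)$ from $m$ to $n$. A *history* is a pomset labelled by accesses. Its order is the program order, including the ordering due to fork and join. Its boxes are transactions.

From now on, interpretations other than $G$ use histories. For example, "load $x$ into register $r$" denotes all triples $(\sigma,\mathsf R(x,m),\sigma[r\mapsto m])$. The memory model decides which values can actually be read.

**Definition 17 (Contextual refinement).** A *memory model* $\mathcal M$ is a set of histories. The *outcomes* of a term $g$ under $I$ are the pairs $(s,s')$ such that $(s,H,s')\in I\llbracket g\rrbracket$ for some $H\in\mathcal M$.

We write $e\le_{\mathcal M}f$ if every outcome of $K\{e\}$ is an outcome of $K\{f\}$, for every interpretation and every context $K$ such that both are terms. Contexts may use additional registers, tests, and actions.

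**Definition 18 (Release/acquire).** Extend a history with an initial write of $0$ to each location, before all other events. Count updates as both reads and writes. The history is in $\mathrm{RA}$ if there exist

- a relation $\mathit{rf}$ giving each read one source, which writes the value read to the same location;
- a strict total order $\mathit{mo}$ on the writes to each location;
- a strict partial order $\mathit{hb}$ containing $<$ and $\mathit{rf}$, in which every box is a module;

such that

1. $\mathit{hb}$ on the writes to one location is contained in $\mathit{mo}$;
2. there are no $w,w',r$ with $w\mathrel{\mathit{rf}}r$, $w\mathrel{\mathit{mo}}w'$, and $w'\mathrel{\mathit{hb}}r$;
3. each update is the immediate $\mathit{mo}$-successor of its source.

Without boxes, we may take $\mathit{hb}=({<}\cup\mathit{rf})^+$. This is the standard release/acquire fragment of C/C++11 [2, 17]. The condition on boxes says that a transaction sees one snapshot of the outside, and is seen entirely or not at all.

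We will also consider two stronger models. Requiring $\mathit{hb}\cup\mathit{mo}$ to be acyclic gives strong release/acquire [17]. Requiring $\mathit{mo}\subseteq\mathit{hb}$ orders transactions that write to the same location, as in parallel snapshot isolation [5]. This last model prevents the lost update in the shared counter that motivates boxes in [4].

Our proof needs only two properties of these models. Write $\mathsf{set}(x)$ for $\mathsf U(x,0,1)$, a successful compare-and-swap. A *flag history* uses only the accesses $\mathsf{set}(x)$, $\mathsf R(x,0)$, and $\mathsf R(x,1)$.

**Definition 19 (Causal models).** A flag history is *causally consistent* if each flag is set at most once, and there is a strict partial order $\prec$ such that

- $\prec$ contains $<$, and every box is a module of $\prec$;
- an event $\mathsf R(x,m)$ has $m=1$ exactly when an event $\mathsf{set}(x)$ precedes it in $\prec$.

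A memory model $\mathcal M$ is *causal* if

- **(M1)** $H\in\mathcal M$ and $H\sqsubseteq H'$ imply $H'\in\mathcal M$;
- **(M2)** its flag histories are exactly the causally consistent ones.

**Proposition 20.** *$\mathrm{RA}$ and the two stronger models above are causal.*

*Proof.* For (M1), keep the same $\mathit{rf}$, $\mathit{mo}$, and $\mathit{hb}$. The order of $H'$ is contained in that of $H$. A segment of a box of $H$ is a module of $\mathit{hb}$, because the box is one and $\mathit{hb}$ contains the order of $H$.

For (M2), consider a flag history in $\mathrm{RA}$. Every $\mathsf{set}(x)$ reads from the initial write, so there is at most one by (3). A read of $1$ has $\mathsf{set}(x)$ as its source, and therefore follows it in $\mathit{hb}$. A read of $0$ does not follow it, by (2). So we may take $\prec$ to be $\mathit{hb}$.

Conversely, given $\prec$, let $\mathit{hb}$ be $\prec$ with the initial writes placed first. The evident $\mathit{rf}$ and $\mathit{mo}$ satisfy (1)–(3) and $\mathit{mo}\subseteq\mathit{hb}$. The history thus belongs to all three models. ∎

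### 3.2 Observing a pomset

We now generalize Example 1. Given a run of $e$, we program each of its events to check what it can see. Any successful run of $f$ must then subsume the given run.

**Proposition 21.** *Let $\mathcal M$ be causal, and let $e$ have no nested boxes. If $e\le_{\mathcal M}f$, then $G\llbracket e\rrbracket\sqsubseteq G\llbracket f\rrbracket$.*

*Proof.* Fix $(\alpha,P,\beta)\in G\llbracket e\rrbracket$. The pomset $P$ is flat. Throughout the proof, $<$ denotes its order.

**The programs.** Give each event $v$ of $P$ a start flag $x_v$ and an end flag $y_v$. Define
$$\mathsf{probe}(u,v)=\mathsf R(x_u,1)\otimes\mathsf R(y_v,0).$$
A probe sees the start of $u$, and afterwards still misses the end of $v$.

Say that $w$ *inspects* $v$ if they are distinct incomparable events of the same box, and every event above $w$ is above $v$. The last condition will ensure that inspecting adds no ordering between other events. For each event $w$, let
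$$H_w=\mathsf{set}(x_w)\otimes\bigotimes_{u<w}\mathsf R(x_u,1)\otimes\bigotimes_{u\not\le w}\mathsf R(x_u,0)\otimes\Big(\bigoplus_{w\text{ inspects }v}\mathsf{probe}(v,v)\Big)\otimes\mathsf{set}(y_w).$$
The reads in each sequential product are listed in any fixed order.

Let $Z$ be the set of pairs $(u,v)$, possibly with $u=v$, such that $v\not<u$ and no box contains both $u$ and $v$. The *observer* is
$$O=\bigoplus_v\mathsf R(x_v,1)\ \oplus\bigoplus_{(u,v)\in Z}\mathsf{probe}(u,v).$$

Interpret registers and tests as in $G$, and put
$$I(a)=\{(\gamma,H_w,\delta): w\text{ is labelled }(\gamma,a,\delta)\}.$$
Interpret a fresh action $o$, with empty footprint, by the single history $O$. We use the context $-\parallel o$.

For a pomset $Q$ and a label-preserving map $\pi$ from its events to those of $P$, let $Q\langle\pi\rangle$ be obtained by substituting $H_{\pi(v)}$ for each event $v$. By induction on terms, the runs of $I\llbracket g\rrbracket$ are exactly the $(s,Q\langle\pi\rangle,s')$ with $(s,Q,s')\in G\llbracket g\rrbracket$.

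**Claim A.** *$P\langle\mathrm{id}\rangle\oplus O$ is causally consistent.*

Each flag is set once. Let $D_v$ consist of $\mathsf{set}(x_v)$ and all events of the $H_u$ with $u<v$. We define $\prec$ by giving each event its program-order predecessors, together with the following.

- Both reads of the probe for $v$ in $H_w$, and the event $\mathsf{set}(y_w)$, are also preceded by $D_v$.
- Every event of an observer thread that begins with $\mathsf R(x_u,1)$ is also preceded by $D_u$. If $u$ lies in a box $B$, it is moreover preceded by all of $H_v$ for every $v\in B$.

We first check that this is a strict partial order. If $u<w$ and $u$ inspects $v$, then $v<w$. So the union of the $H_u$ with $u<w$ is closed under predecessors, and hence so is each $D_v$. It follows that the predecessor set of every event in $H_w$ is closed under predecessors. It does not contain that event, because $D_v$ is disjoint from $H_w$ when $w$ inspects $v$. The predecessor sets of observer events are closed too, since any event outside $B$ that is below a member of $B$ is below $u$. Thus $\prec$ is transitive and irreflexive.

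Next, boxes are modules. If $w$ inspects $v$ in a box $B$, then the part of $D_v$ outside that box already precedes $H_w$. So inspections add ordering only within boxes. The predecessor set of an observer event contains each box or is disjoint from it. Observer events precede nothing outside their own thread.

Finally, all reads return the right values. Before the probes of $H_w$, the event $\mathsf{set}(x_u)$ with $u\neq w$ is visible exactly when $u<w$. The probe for $v$ in $H_w$ sees $\mathsf{set}(x_v)$, but not $\mathsf{set}(y_v)$, as $v\not<w$. An observer beginning with $\mathsf R(x_u,1)$ sees $\mathsf{set}(x_u)$. It sees $\mathsf{set}(y_v)$ only if $v<u$ or some box contains both $u$ and $v$. Both possibilities are excluded for $(u,v)\in Z$. This proves Claim A.

**Claim B.** *If $Q\langle\pi\rangle\oplus O$ is causally consistent, then $P\sqsubseteq Q$.*

Let $\prec$ witness consistency. The map $\pi$ is injective, since each flag is set at most once. It is surjective, since $O$ reads $1$ from every $x_v$. We identify events along $\pi$.

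If $u$ is below $v$ in $Q$, then $\mathsf{set}(x_u)$ precedes all of $H_v$. Hence $H_v$ contains no $\mathsf R(x_u,0)$, which means that $u<v$. So the order of $Q$ is contained in that of $P$.

Let $S$ be a box of $Q$. The union $H_S$ of the $H_v$ with $v\in S$ is a module of $\prec$. Consequently:

> (∗) For $u,v\in S$, no $\mathsf{probe}(u,v)$ occurs outside $H_S$.

Indeed, its first read would follow $\mathsf{set}(x_u)$, hence all of $H_S$, and its second read could not return $0$. We now show in three steps that $S$ is a segment.

*The set $S$ lies in a box $B$ of $P$.* If no box contains both of $u,v\in S$, then $(u,v)$ or $(v,u)$ belongs to $Z$, contradicting (∗). The boxes of $P$ are disjoint, so one box contains all of $S$.

*The set $S$ is a module of $P$.* Let $w\notin S$ and $u,v\in S$. If $u<w$, then the read $\mathsf R(x_u,1)$ in $H_w$ follows all of $H_S$. So no later read of $H_w$ is $\mathsf R(x_v,0)$, and $v<w$. If $w<u$, then $\mathsf{set}(x_w)$ precedes a read in $H_u$, and therefore all of $H_S$. So $H_v$ contains no $\mathsf R(x_w,0)$, and $w<v$.

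*The set $S$ is a segment of $B$.* Otherwise, some $w\in B\setminus S$ is incomparable with some $v\in S$. Choose $w'\ge w$ maximal among the events of $B$ incomparable with $v$. Then $w'\notin S$, since otherwise $w<w'$ would imply $w<v$.

Every event above $w'$ is above $v$. For events outside $B$, this holds because $B$ is a module. An event of $B$ above $w'$ is comparable with $v$ by maximality, and it cannot be at or below $v$. So $w'$ inspects $v$, contradicting (∗). This proves Claim B.

**Conclusion.** By Claim A and (M2), the pair $(\alpha,\beta)$ is an outcome of $e\parallel o$. It is therefore an outcome of $f\parallel o$. So there are $(\alpha,Q,\beta)\in G\llbracket f\rrbracket$ and $\pi$ with $Q\langle\pi\rangle\oplus O\in\mathcal M$. By (M2) and Claim B, $P\sqsubseteq Q$. ∎

### 3.3 Soundness and completeness

**Theorem 22 (Main theorem).** *Let $\mathcal M$ be a causal memory model, such as $\mathrm{RA}$. For every shallow term $e$ and every term $f$, the following are equivalent, and decidable:*

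1. *$\vdash e\le f$;*
2. *$e\le_{\mathcal M}f$;*
3. *$G\llbracket e\rrbracket\sqsubseteq G\llbracket f\rrbracket$.*

*The implication from (1) to (2) holds for all terms.*

*Proof.* Assume (1). Lemma 8 and monotonicity give $I\llbracket K\{e\}\rrbracket\sqsubseteq I\llbracket K\{f\}\rrbracket$, and (M1) gives (2).

By this implication and Lemma 8, all three conditions are unchanged if we replace $e$ by a provably equal term without nested boxes. Proposition 21 then shows that (2) implies (3). Theorem 16 shows that (3) implies (1).

For decidability, derivations can be enumerated. Counterexamples to (3) can be enumerated too. Indeed, subsumption preserves the number of events, and the guarded runs of a term with at most $n$ events form a finite, computable set. ∎

**Corollary 23.** *For terms without tests or boxes, over actions with empty footprints, $e\le_{\mathrm{RA}}f$ holds if and only if $e\le f$ holds in every CKA. This problem is EXPSPACE-complete.*

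*Proof.* Here condition (3) is $\llbracket e\rrbracket\sqsubseteq\llbracket f\rrbracket$, which characterizes validity in CKA [14, 18]. Brunet, Pous, and Struth [3] proved that it is EXPSPACE-complete. ∎

**Remark.** The programs in Proposition 21 are finite and loop-free. They consist of loads, compare-and-swaps, assignments of constants, and checks that discard a run when they fail. Theorem 22 therefore remains true when actions range only over the programs of any language that can express these. It concerns laws valid for *all* programs. By contrast, reachability for a *given* finite-state program under RA is undecidable [1].

## 4 Limits of the Laws

### 4.1 Other memory models

Neither condition in Definition 19 can be omitted. Sequential consistency satisfies (M1), but it validates inequality (1) of Example 1. That inequality is not derivable, by Lemma 8. In the other direction, sequentializing two threads can add outcomes under TSO [17], so that even the consequence $e;f\le e\parallel f$ of exchange is unsound there.

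### 4.2 Nested boxes

**Proposition 24.** *Let $a$, $b$, and $c$ have empty footprints. The following inequality is valid under $\mathrm{RA}$, but not derivable:*
$$\big[([a];[b])\parallel[c]\big]\;\le\;\big[[a;b]\parallel[c]\big]+\big[[a];([b]\parallel[c])\big]+\big[([a]\parallel[c]);[b]\big].$$

*Proof.* The pomset on the left is subsumed by no pomset on the right. In the first summand, the box $\{a,b\}$ is not a segment of a box on the left. The other two summands have extra order. So Lemma 8 excludes a derivation.

For validity, take a history in RA with witnesses $\mathit{rf}$, $\mathit{mo}$, and $\mathit{hb}$. We treat each execution of the left side separately. Let $A$, $B$, and $C$ be the events contributed by $a$, $b$, and $c$. If one of these sets is empty, the second or third summand produces the same history.

Otherwise, they are disjoint modules of $\mathit{hb}$, and $A$ precedes $B$. If $A$ precedes $C$, use the second summand. If $C$ precedes $B$, use the third. In the remaining case, $C$ is incomparable with both, so $A\cup B$ is a module and we use the first. In each case the witnesses are unchanged. ∎

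Thus the hypothesis that $e$ be shallow is needed in Theorem 22. The reason is visible in Proposition 21: a boxed event cannot inspect its neighbours without becoming ordered with them.

### 4.3 Memory without updates

We used compare-and-swap to ensure that each event is executed once. Without it, a thread can be imitated in lockstep by a copy of itself, an observation familiar from parameterized verification [8]. We show that this accounts for all the additional laws.

In this subsection, we drop boxes from terms, axioms, and histories, and allow only reads and writes in interpretations.

**Theorem 25.** *In this setting, $e\le_{\mathrm{RA}}f$ holds if and only if $e\le f$ is derivable from (A), (B), (C), (X), and the axiom*
$$g\le g\parallel g\qquad\text{for }\mathrm{fp}(g)=\emptyset .$$

*Proof.* Write $P\trianglelefteq Q$ if there is a label-preserving surjection $\pi$ from $Q$ to $P$ that preserves the strict order. This preorder contains $\sqsubseteq$, is compatible with both compositions, and satisfies $P\trianglelefteq P\oplus P$. Hence Lemma 8 holds for the extended calculus, with $\trianglelefteq$ in place of $\sqsubseteq$.

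*Soundness.* It remains to show that $H\in\mathrm{RA}$ and $H\trianglelefteq H'$ imply $H'\in\mathrm{RA}$. Pull $\mathit{hb}$ back along $\pi$. Pull back $\mathit{mo}$ as well, ordering the copies of each write arbitrarily. Let each read take its value from the last copy of its source. Condition (1) of Definition 18 is preserved, a violation of (2) would project to a violation in $H$, and (3) is vacuous.

*Observation.* Suppose that $e\le_{\mathrm{RA}}f$. Repeat the construction of Proposition 21 with
$$H_w=\mathsf R(x_w,0)\otimes\mathsf W(x_w,1)\otimes\bigotimes_{u\not\le w}\mathsf R(x_u,0),\qquad O=\bigoplus_v\mathsf R(x_v,1).$$
The history $P\langle\mathrm{id}\rangle\oplus O$ is in RA: take $\mathit{hb}$ to be generated by program order and the edges from the writes to their observers.

If $Q\langle\pi\rangle\oplus O$ is in RA, then $O$ forces $\pi$ to be surjective. If $u$ is below $v$ in $Q$, then $H_{\pi(v)}$ cannot read $0$ from $x_{\pi(u)}$, so $\pi(u)<\pi(v)$. Thus $G\llbracket e\rrbracket\trianglelefteq G\llbracket f\rrbracket$.

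*Derivation.* We first treat box-free expressions $e'$ and $f'$ with $\llbracket e'\rrbracket\trianglelefteq\llbracket f'\rrbracket$. We claim that $e'\le f'$ holds in every CKA, under every valuation such that $c\le c\parallel c$ for all letters $c$.

Let $g$ be a normal form of $f'{\downarrow}$. Define $\widetilde g$ recursively, by replacing each fork $g_1\parallel\dots\parallel g_k$ with a sum. The sum ranges over families of disjoint sets $J_j$ of size at least two, together with letters $c_j$ that belong to $\llbracket g_i\rrbracket$ for all $i\in J_j$. Each summand is the parallel composition of the $c_j$ and of the $\widetilde{g_i}$ with $i$ in no $J_j$. The assumption on letters gives $\widetilde g\le g$.

Suppose that $P\trianglelefteq Q\in\llbracket f'\rrbracket$, via $\pi$. Replace each event $v$ of $P$ by $|\pi^{-1}(v)|$ parallel copies. The result is subsumed by $Q$, and so belongs to $\llbracket g\rrbracket$.

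Each set of two or more copies is both an antichain and a module. By Lemma 5, it lies within a component of a fork factor, or is a union of single-event components. By induction, contracting all these sets shows that $P\in\llbracket\widetilde g\rrbracket$. Theorem 9 now gives $e'\le\widetilde g\le f'$, as claimed.

Finally, build the algebra $\mathcal A$ of Lemma 14 from the present calculus. Every guarded letter satisfies $c\le c\parallel c$ there. This follows from the new axiom if the footprint of $c$ is empty, and from $c\parallel c=\top$ otherwise. Applying the claim to $e_{\alpha\beta}$ and $f_{\alpha\beta}$, we finish as in Theorem 16. ∎

## 5 Future work

We have not determined the laws of arbitrarily nested parallel transactions. Proposition 24 shows that they involve case distinctions that our axioms cannot make. We do not know whether that theory is decidable.

With tests and boxes, we have proved decidability, and EXPSPACE-hardness follows from Corollary 23. We have not proved a matching upper bound.

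Our outcomes describe terminating runs, as in the relational semantics of KAT. An account of divergence and fairness would require infinite pomsets.

Finally, Proposition 21 shows that the order and boxes of a flat pomset can be tested by programs. This suggests developing the pomset logic of Brunet and Pym as an assertion language for programs on causal memory.
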